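# Power-saving correlation asymptotics for cusped Hitchin representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count closed geodesics whose lengths in several cusped Hitchin representations lie in a prescribed convex window. Up to an exponentially smaller error, the count equals an explicit integral determined by the Manhattan hypersurface. This gives an asymptotic expansion to all orders, valid even for exponentially shrinking windows. Previously only the leading term was known, for pairs of lengths and fixed windows. We also prove the global asymptotic expected by Kao and Martone for general potentials on countable Markov shifts.

## 1. Introduction

Let $\Gamma<\mathrm{PSL}(2,\mathbb R)$ be discrete, torsion-free, finitely generated, non-elementary and not cocompact. Let $\rho_j:\Gamma\to \mathrm{SL}(d_j,\mathbb R)$ be finitely many cusped Hitchin representations. More generally, the $\rho_j$ may be any strongly irreducible Borel Anosov representations in the sense of [CZZ].

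A *length function* is a real linear combination of the functions $\gamma\mapsto\log(\lambda_i/\lambda_{i+1})(\rho_j\gamma)$, where $\lambda_1\ge\lambda_2\ge\cdots$ are the moduli of the eigenvalues. It is *positive* if the coefficients are nonnegative and not all zero.

Fix linearly independent length functions $\ell=(\ell_1,\dots,\ell_r)$, with $r\ge1$ and $\ell_1$ positive. Write vectors as $y=(y_1,y')$, and let $e_1=(1,0)$. Put
$$N(U)=\#\{[\gamma]\text{ primitive hyperbolic}:\ \ell(\gamma)\in U\}.$$
Let $J\subset\mathbb R^{r-1}$ be the closed convex hull of the slopes $\ell'(\gamma)/\ell_1(\gamma)$ of hyperbolic elements. The *Manhattan hypersurface* is the graph of
$$q(s')=\inf\Big\{s_1:\sum_{[\gamma]\text{ hyperbolic}}e^{-\langle s,\ell(\gamma)\rangle}<\infty\Big\}.\tag{1.1}$$
For a slope $m\in\mathbb R^{r-1}$, write $\mathbf m=(1,m)$.

### Previous results

Without cusps, the leading asymptotic of $N(t\mathbf m+R)$ for a fixed box $R$ is due to Lalley [La2], Schwartz–Sharp [SS], Babillot–Ledrappier [BL], Dai–Martone [DM] and Chow–Oh [CO]. For cusped Hitchin representations, the following was known.

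- For $r=1$, Bray–Canary–Kao–Martone [BCKM] proved the prime orbit theorem, without an error term.
- For pairs of lengths and admissible slopes $m$, Kao–Martone [KM] proved that $t^{-1}\log N(t\mathbf m+R)$ tends to the correlation number $H(m)$. They obtained finer estimates on each cylinder, and left the global asymptotic open [KM, Remark 6.3].
- The best result I know of is Kao's [K, Theorem A]. For such pairs and a fixed rectangle $R$, it gives $N(t\mathbf m+R)=(K_m(R)+o(1))\,t^{-3/2}e^{tH(m)}$, locally uniformly in admissible $m$.

There are quantitative results on neighbouring problems. Kim–Oh–Pan [KOP] give a complete local mixing expansion for smooth observables and cusped positive representations; see [GLW] for Diophantine Anosov representations. From [KOP], Edwards–Lee–Oh [ELO] deduce counts of Cartan projections with relative error $O(T^{-\eta})$. Exponential mixing of the one-parameter flows attached to Anosov groups is proved in [DMS] and, outside an exceptional cone, in [CS]. Its cusped analogue is stated as an expectation in [KOP].

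### New results

**Theorem 1.**

**(a)** *The function $q$ is finite and real analytic, with positive definite Hessian. The map $-\nabla q$ is a diffeomorphism from $\mathbb R^{r-1}$ onto $\operatorname{int}J$.*

*For $m\in\operatorname{int}J$, define $z=(q(z'),z')$ by $\nabla q(z')=-m$, and put*
$$H(m)=\langle z,\mathbf m\rangle,\qquad A_m=(2\pi)^{-(r-1)/2}\big(\det\nabla^2q(z')\big)^{-1/2}.$$
*Fix a compact set $M\subset\operatorname{int}J$, a number $L>0$, and a sufficiently small $\delta>0$. Put*
$$k_m(y)=\frac1{(2\pi)^{r-1}}\int_{|\theta|\le\delta}e^{\,y_1q(z'+i\theta)+\langle z'+i\theta,\,y'\rangle}\,d\theta .$$

**(b)** *There is $\varepsilon>0$ such that, as $t\to\infty$, uniformly over $m\in M$ and convex sets $R\subset[-L,L]^r$,*
$$N(t\mathbf m+R)=\int_{t\mathbf m+R}\frac{k_m(y)}{y_1}\,dy+O\big(e^{(H(m)-\varepsilon)t}\big).$$

**(c)** *There are polynomials $c_j(y)$, determined by the derivatives of $q$ at $z'$, such that for every $n\ge1$*
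$$N(t\mathbf m+R)=\frac{A_m\,e^{tH(m)}}{t^{(r+1)/2}}\int_R e^{\langle z,y\rangle}\Big(1+\sum_{j=1}^{n-1}\frac{c_j(y)}{t^j}+O(t^{-n})\Big)dy .$$
*This is uniform over $m\in M$ and convex $R\subset[-L,L]^r$ with $\operatorname{vol}R\ge e^{-\varepsilon t/2}$.*

The independence used in [KM, K] implies linear independence. In their notation $z=(a_m,b_m)$, and by (a) every admissible slope lies in $\operatorname{int}J$. So (c) with $r=2$, $n=1$ and fixed $R$ recovers Kao's theorem. For $m\notin J$ the count is eventually zero.

The error term, the lower-order terms, the shrinking windows and the case $r\ge3$ are new. For example, when $r=2$, part (c) counts the classes with
$$t\le\ell_1\le t+1,\qquad |\ell_2-m\ell_1|\le e^{-\varepsilon t/2}.$$

For $r=1$, the function $q$ is a constant $h_1$, the entropy of $\ell_1$, and $k_m(y)=e^{h_1y}$. Summing (b) over unit intervals sharpens [BCKM].

**Corollary.** *For every positive length function $\ell_1$ there is $\varepsilon>0$ such that*
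$$N([0,T])=\operatorname{li}(e^{h_1T})+O(e^{(h_1-\varepsilon)T}).$$

The second theorem confirms the expectation of [KM, Remark 6.3] for general potentials. It does not require their differences to be bounded. The case of the potentials of cusped Hitchin pairs is [K, Theorem A\*].

**Theorem 2.** *Let $\tau=(\tau^1,\dots,\tau^r)$ be locally Hölder on a topologically mixing countable Markov shift with BIP, with $\inf\tau^1>0$. Assume that no nontrivial real linear combination of the $\tau^i$ has all its periodic sums in a cyclic group. Suppose that the pressure $P(s)$ of $-\langle s,\tau\rangle$ is finite near $z$ and that $P(z)=0$. Write $\{P=0\}$ near $z$ as $s_1=q(s')$, and define $m=-\nabla q(z')$, $H(m)$ and $A_m$ as above. Then, for every bounded convex $R$ with nonempty interior,*
$$\sum_{n\ge1}\frac1n\#\{x\in\mathrm{Fix}^n:S_n\tau(x)\in t\mathbf m+R\}\sim\frac{A_m\,e^{tH(m)}}{t^{(r+1)/2}}\int_Re^{\langle z,y\rangle}dy .$$

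### Method

The main step is a resolvent bound for the transfer operator that holds in all frequency directions at once (Proposition 7). We obtain it from an exact factorization through the operator of a random walk with independent steps. Li's spectral gap theorem [Li] applies to that operator.

The walk comes from a regeneration construction, an idea I take from Lalley [La1] and Korepanov [Ko]. Patterson–Sullivan measures are treated as stationary measures in a related way in [LNP]. Section 2 adapts Ruelle's telescoping lemma (see [PS]) and the Fourier methods of [BL, An].

Below, $C$ and $c$ denote positive constants that may change, and $\langle\cdot,\cdot\rangle$ is extended bilinearly to $\mathbb C^r$.

## 2. The periodic orbit series

Let $(\Sigma,\sigma)$ be a topologically mixing countable Markov shift with BIP. Fix $\vartheta\in(0,1)$ and put $d(x,y)=\vartheta^n$, where $n$ is the length of the longest common prefix. Let $\mathcal F$ be the Banach algebra of bounded Lipschitz functions, with norm $\|f\|=\|f\|_\infty+\operatorname{Lip}f$. Let $\tau:\Sigma\to\mathbb R^r$ satisfy
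$$|\tau(x)-\tau(y)|\le C\,d(x,y)\ \text{ if }x_1=y_1,\qquad S_n\tau^1\ge cn-C.\tag{2.1}$$

Let $\mathcal D$ be the interior of the set of real $s$ with $\sum_a\sup_{[a]}e^{-\langle s,\tau\rangle}<\infty$. This summability is equivalent to $P(s)<\infty$. For $\operatorname{Re}s\in\mathcal D$, the operators
$$\mathcal L_sf(x)=\sum_{\sigma y=x}e^{-\langle s,\tau(y)\rangle}f(y)$$
form a holomorphic family on $\mathcal F$, since the sum over first letters converges normally.

We use the following standard facts [MU, Chapter 2; KM, §2]. For real $s\in\mathcal D$ there are $h\in\mathcal F$ with $\inf h>0$ and a fully supported probability measure $\nu$ with $\nu(h)=1$, such that $e^{-nP(s)}\mathcal L_s^n\to\nu(\cdot)h$ exponentially fast in operator norm. The measure $\bar\nu=h\nu$ is an invariant Gibbs measure. The function $P$ is analytic, $\nabla P=-\int\tau\,d\bar\nu$, and $\nabla^2P(v,v)$ is the asymptotic variance of $\langle v,\tau\rangle$.

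By (2.1), $\partial_1P<0$. So $\{P=0\}$ is locally an analytic graph $s_1=q(s')$. In this section $q$ denotes that function.

For a nonempty admissible word $w$, put
$$g_w=\mathcal L_s^{|w|}1_{[w]},\qquad f_w=\mathcal L_s^{|w|}(\tau^11_{[w]}).$$
Choose $x_w\in[w]$, taking $x_w=www\cdots$ when that is admissible. Bounded distortion and the Gibbs property give
$$\sum_{|w|=n}\big(\|g_w\|+\|f_w\|\big)\le C(1+|s|)\,e^{nP(\operatorname{Re}s)},\tag{2.2}$$
locally uniformly in $\operatorname{Re}s\in\mathcal D$. For $f_w$, split off the first letter and use $\sum_a\sup_{[a]}|\tau|e^{-\langle \operatorname{Re}s,\tau\rangle}<\infty$, which holds because $\mathcal D$ is open. The same bound follows for $\|\mathcal L_s^n\|$.

The operator $f\mapsto\sum_{|w|=n}f(x_w)g_w$ is compact, and it differs from $\mathcal L_s^n$ by at most $C(1+|s|)\vartheta^ne^{nP(\operatorname{Re}s)}$ in norm. Hence $1-\mathcal L_s$ is Fredholm of index zero on
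$$\Omega=\{s:\operatorname{Re}s\in\mathcal D,\ \vartheta e^{P(\operatorname{Re}s)}<1\}.$$

Define the measure $\mathsf N=\sum_n\frac1n\sum_{x\in\mathrm{Fix}^n}\delta_{S_n\tau(x)}$. For $\operatorname{Re}s\in\mathcal D$ with $P(\operatorname{Re}s)<0$, put
$$Z(s)=\int y_1e^{-\langle s,y\rangle}d\mathsf N(y)=\sum_{n\ge1}\sum_{x\in\mathrm{Fix}^n}\tau^1(x)e^{-\langle s,S_n\tau(x)\rangle}.$$

**Lemma 3.** *The function $Z$ extends holomorphically to $\{s\in\Omega:1-\mathcal L_s\text{ is invertible}\}$. There it satisfies*
$$|Z(s)|\le C(1+|s|)\,\|(1-\mathcal L_s)^{-1}\|,$$
*locally uniformly in $\operatorname{Re}s$. If $z\in\mathcal D$ and $P(z)=0$, then $Z(s)-1/(s_1-q(s'))$ extends holomorphically near $z$.*

*Proof.* Let $w^-$ be $w$ without its last letter. Put $\Delta_wf=f(x_w)-f(x_{w^-})$, omitting the second term if $|w|=1$. Then $\|\Delta_w\|\le\vartheta^{|w|-1}$.

The $n$-th term of $Z$ is $\sum_{|w|=n}f_w(x_w)$. Since $\sum_af_{wa}=\mathcal L_sf_w$, this term equals the telescoping sum $\sum_{|w|\le n}\Delta_w(\mathcal L_s^{n-|w|}f_w)$. Summing over $n$ gives
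$$Z(s)=\sum_w\Delta_w\big((1-\mathcal L_s)^{-1}f_w\big).$$
By (2.2), this formula gives the extension and the bound.

Near $z$, perturbation theory shows that $(1-\mathcal L_s)^{-1}-\Pi_s/(1-e^{P(s)})$ is holomorphic. Here $\Pi_s$ is the projection for the leading eigenvalue $e^{P(s)}$. So $Z-V/(1-e^P)$ is holomorphic, where $V(s)=\sum_w\Delta_w(\Pi_sf_w)$.

For real $s$ with $P(s)=0$, we have $\Pi_sf_w=h\int_{[w]}\tau^1d\nu$. Telescoping again,
$$V(s)=\lim_n\sum_{|w|=n}h(x_w)\int_{[w]}\tau^1d\nu=\int\tau^1d\bar\nu=-\partial_1P(s).$$
Thus the residue of $Z$ at $s_1=q(s')$ equals $1$ for real $s'$. By analytic continuation it equals $1$ for complex $s'$ near $z'$. ∎

Consider the following condition, which is implied by the independence hypothesis of Theorem 2.

**(I)** There are no $b\in\mathbb R^r\setminus\{0\}$ and $u\in\mathcal F$ with $|u|=1$ and $e^{i\langle b,\tau\rangle}=u/(u\circ\sigma)$.

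For the rest of this section assume (I), and fix $z\in\mathcal D$ with $P(z)=0$.

**Lemma 4.** *The operator $1-\mathcal L_{z+ib}$ is invertible for every real $b\ne0$, and $\nabla^2q(z')$ is positive definite.*

*Proof.* Put $\hat{\mathcal L}f=h^{-1}\mathcal L_z(hf)$. If $1-\mathcal L_{z+ib}$ is not invertible, the Fredholm property gives $u\neq0$ with $\mathcal L_{z+ib}(hu)=hu$. Then $|u|\le\hat{\mathcal L}|u|$. Both sides have the same $\bar\nu$-integral, so they are equal and $|u|$ is constant. Equality in the triangle inequality gives $e^{-i\langle b,\tau\rangle}u=u\circ\sigma$, contradicting (I).

For $v'\neq0$ let $v=(\langle\nabla q,v'\rangle,v')$. Then $\psi=\langle v,\tau\rangle$ has mean zero, and
$$\nabla^2q(v',v')=\nabla^2P(v,v)/|\partial_1P|.$$
Since $\hat{\mathcal L}\psi\in\mathcal F$, the series $\phi=\sum_{n\ge1}\hat{\mathcal L}^n\psi$ converges in $\mathcal F$. The function $\psi_0=\psi+\phi-\phi\circ\sigma$ satisfies $\hat{\mathcal L}\psi_0=0$. So the functions $\psi_0\circ\sigma^n$ are orthogonal, and the asymptotic variance of $\psi$ is $\int\psi_0^2\,d\bar\nu$. If this vanished, then $\psi_0\equiv0$, and $u=e^{-i\phi}$ would contradict (I). ∎

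### The main term

Choose $\delta$ so small that
$$\operatorname{Re}q(z'+i\theta)\le z_1-c|\theta|^2\qquad(|\theta|\le\delta).\tag{2.3}$$
Let $\chi$ be bounded, supported in $\{|\theta|\le\delta\}$, and equal to $1$ near $0$. Define $k_\chi$ as $k_m$ was defined, with the extra weight $\chi(\theta)$. By (2.3),
$$|k_\chi(y)|\le Ce^{\langle z,y\rangle}(1+y_1)^{-(r-1)/2}\qquad(y_1\ge0).\tag{2.4}$$

Put
$$\Psi(\theta)=q(z'+i\theta)-z_1+i\langle\theta,m\rangle=-\tfrac12\nabla^2q(\theta,\theta)+O(|\theta|^3).$$
Then
$$k_\chi(t\mathbf m+y)=\frac{e^{tH(m)+\langle z,y\rangle}}{(2\pi)^{r-1}}\int\chi(\theta)\,e^{(t+y_1)\Psi(\theta)+i\langle\theta,\,y'-y_1m\rangle}d\theta .$$
By (2.3), the part of the integral over $|\theta|>t^{-2/5}$ is smaller than any power of $t$. On the rest, substitute $\theta=u/\sqrt t$ and expand in powers of $t^{-1/2}$. The coefficient of $t^{-j/2}$ is a Gaussian times a polynomial in $(u,y)$ whose parity in $u$ is that of $j$. So odd $j$ contribute nothing. Expanding $1/(t+y_1)$ as well, we get
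$$\frac{k_\chi(t\mathbf m+y)}{t+y_1}=\frac{A_m\,e^{tH(m)+\langle z,y\rangle}}{t^{(r+1)/2}}\Big(1+\sum_{j=1}^{n-1}\frac{c_j(y)}{t^j}+O(t^{-n})\Big),\tag{2.5}$$
locally uniformly in $y$ and $z$.

For $\operatorname{Re}s'=z'$ put
$$E_\chi(s)=Z(s)-\frac{\chi(\operatorname{Im}s')}{s_1-q(s')},\qquad \hat\Phi(s)=\int\Phi(y)e^{\langle s,y\rangle}dy .$$
Suppose that $\epsilon>0$ and that $\Phi(y)e^{\langle z+\epsilon e_1,y\rangle}$ is a Schwartz function. Fourier inversion and the identity $1/(s_1-q)=\int_0^\infty e^{-(s_1-q)u}du$ give
$$\int\Phi(y)\,y_1\,d\mathsf N(y)-\int_{y_1>0}\Phi\,k_\chi\,dy=\frac1{(2\pi)^r}\int_{\mathbb R^r}(E_\chi\hat\Phi)(z+\epsilon e_1+ib)\,db.\tag{2.6}$$

### Proof of Theorem 2

Take $\chi$ smooth. By Lemmas 3 and 4 and (2.3), the function $E_\chi(z+\epsilon e_1+ib)$ is smooth in $(\epsilon,b)$ up to $\epsilon=0$.

Let $\mathsf N_t$ be the translate by $-t\mathbf m$ of the positive measure $t^{(r-1)/2}y_1e^{-\langle z,y\rangle}d\mathsf N(y)$. Fix a Schwartz function $\varphi_0>0$ with compactly supported Fourier transform. Let $\varphi=\varphi_0e^{i\langle u,\cdot\rangle}$, where $u\in\mathbb R^r$.

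Apply (2.6) to $\Phi(y)=\varphi(y-t\mathbf m)e^{-\langle z+\epsilon e_1,y\rangle}$ and let $\epsilon\downarrow0$. In the first term, use monotone convergence for $u=0$ and then dominated convergence for general $u$. The right side becomes the Fourier transform at $t\mathbf m$ of a $C_c^\infty$ function, so it decays faster than any power of $t$.

By (2.4), (2.5) and dominated convergence, it follows that $\int\varphi\,d\mathsf N_t\to A_m\int\varphi$. Lévy's continuity theorem shows that $\varphi_0\mathsf N_t\to A_m\varphi_0\,dy$ weakly. Hence $\mathsf N_t\to A_m\,dy$ vaguely. The theorem follows, since $\partial R$ is null and
$$\mathsf N(t\mathbf m+R)=\frac{e^{tH(m)}}{t^{(r-1)/2}}\int_R\frac{e^{\langle z,y\rangle}}{t+y_1}\,d\mathsf N_t(y).\qquad∎$$

## 3. Coding by a full shift

Let $\Lambda$ be the limit set of $\Gamma$. Fix $o\in\mathbb H^2$ and put $\mathsf d(\gamma)=d_{\mathbb H^2}(o,\gamma o)$. For a matrix $g$, let $\varsigma_i(g)$ be its singular values in decreasing order. Let $U_i(g)$ be the span of the $i$ longest axes of the image of the unit sphere.

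By [CZZ, Theorem 1.4], cusped Hitchin representations are Borel Anosov and irreducible. The same applies to finite-index subgroups of $\Gamma$, so they are strongly irreducible. We use two properties of Borel Anosov representations [CZZ, Theorems 1.1 and 1.2].

- **(A1)** There is a continuous equivariant map $\xi_j$ from $\Lambda$ to the complete flags of $\mathbb R^{d_j}$, sending distinct points to transverse flags. If $\gamma_no\to x$, then $U_i(\rho_j\gamma_n)\to\xi_j^i(x)$.
- **(A2)** For all $i,j,\gamma$, we have $c\,\mathsf d(\gamma)-C\le\log(\varsigma_i/\varsigma_{i+1})(\rho_j\gamma)\le C\,\mathsf d(\gamma)+C$.

Applying (A2) to powers shows that hyperbolic elements have real eigenvalues of distinct moduli. It also shows that parabolic elements have all eigenvalues of modulus one.

Write $\rho=(\rho_j)$ and $\xi=(\xi_j)$. Let $\varrho$ run over the representations $\wedge^i\rho_j$ with $1\le i<d_j$. A tuple of flags $\eta$ determines a Plücker line $\eta_\varrho$ in each. There are vectors $u_\varrho\in\mathbb R^r$, coming from the coefficients that define $\ell$, such that
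$$\ell(\gamma)=\sum_\varrho u_\varrho\log\lambda_1(\varrho\gamma).$$

### The Zariski closure

Let $G$ be the identity component, in the Lie topology, of the real points of the Zariski closure of $\rho(\Gamma)$. Then $\Gamma^\circ=\rho^{-1}(G)$ is normal of finite index in $\Gamma$.

For a semisimple group $G=KAN$ with minimal parabolic subgroup $B\supset AN$, the Iwasawa cocycle $\mathsf I:G\times G/B\to\mathfrak a$ is defined by $gk\in K\exp(\mathsf I(g,kB))N$.

**Lemma 5.** *The group $G$ is split semisimple, and $\xi(\Lambda)$ lies in a $G$-orbit $\mathscr P\cong G/B$. For $K$-invariant Euclidean norms on the $\mathbb R^{d_j}$, there is a surjective linear map $\pi:\mathfrak a\to\mathbb R^r$ such that*
$$\pi\,\mathsf I(g,\eta)=\sum_\varrho u_\varrho\log\frac{\|gv_\varrho\|}{\|v_\varrho\|}\qquad(g\in G,\ \eta\in\mathscr P,\ 0\neq v_\varrho\in\eta_\varrho).\tag{3.1}$$

*Proof.* Choose a hyperbolic $\gamma\in\Gamma^\circ$ such that $g_0=\rho(\gamma)$ has positive eigenvalues. Then $\log g_0\in\mathfrak g$.

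By strong irreducibility, $\mathfrak g$ acts irreducibly on each $\mathbb R^{d_j}$. Any complex invariant subspace is spanned by real eigenvectors of $g_0$, so these actions are absolutely irreducible. An absolutely irreducible Lie algebra of traceless matrices is semisimple. So the radical of $\mathfrak g$ projects to zero in every factor, and $\mathfrak g$ is semisimple.

The centralizer $\mathfrak a$ of $\log g_0$ in $\mathfrak g$ is diagonal in the eigenbases of $g_0$. It is therefore a split Cartan subalgebra, and $\log g_0$ is regular. Take the chamber containing $\log g_0$ as positive.

Then $B$ is upper triangular in the ordered eigenbases, so it fixes the tuple of attracting flags $\xi(\gamma^+)$. The stabilizer of this tuple is solvable and contains $B$, so it equals $B$. The orbit $\mathscr P$ of the tuple is compact. Hence it contains $\xi(\Lambda)$, the closure of $\xi(\Gamma^\circ\gamma^+)$.

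The group $N$ acts trivially on the line $\xi(\gamma^+)_\varrho$, and $\mathfrak a$ acts on it by a weight $\chi_\varrho$. So (3.1) holds with $\pi=\sum u_\varrho\chi_\varrho$. Applying (3.1) at attracting flags shows that the image of $\pi$ contains $\ell(\Gamma^\circ)$. This set spans $\mathbb R^r$ by linear independence. ∎

We use these norms from now on.

### The coding

For a word $w=a_1\cdots a_n$ and a sequence $x$, write $\gamma_w=\gamma_{a_1}\cdots\gamma_{a_n}$ and $\tau_w(x)=S_n\tau(wx)$.

**Proposition 6.** *There are a countably infinite alphabet $\mathcal A$, elements $(\gamma_a)_{a\in\mathcal A}$ freely generating a subsemigroup of $\Gamma$, and a map $\omega:\Sigma=\mathcal A^{\mathbb N}\to\Lambda$ with $\omega(ax)=\gamma_a\omega(x)$, such that the function*
$$\tau(ax)=\sum_\varrho u_\varrho\log\frac{\|\varrho(\gamma_a)v_\varrho\|}{\|v_\varrho\|},\qquad 0\ne v_\varrho\in\xi(\omega(x))_\varrho,$$
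*satisfies (2.1) for some $\vartheta$ and has the following properties.*

1. *The map $w\mapsto[\gamma_w]$ injects cyclic words into hyperbolic classes. A word is primitive exactly when its class is, and $\tau_w(www\cdots)=\ell(\gamma_w)$.*
2. *We have $|\tau_w|\le C\,\mathsf d(\gamma_w)+C$ and $\tau^1_w\ge c\,\mathsf d(\gamma_w)-C$.*
3. *The set of real $s$ with $\sum_a\sup e^{-\langle s,\tau_a\rangle}<\infty$ is open, so it equals $\mathcal D$. On $\mathcal D$, the sum of $e^{-\langle s,\ell(\gamma)\rangle}$ over the hyperbolic classes not of the form $[\gamma_w]$ converges.*
4. *There is a finite set $U$ of nonempty words such that every word $w$ has some $u\in U$ with $\gamma_{wu}\in\Gamma^\circ$. The set $\{\rho(\gamma_w):\gamma_w\in\Gamma^\circ\}$ is Zariski dense in $G$.*

*Proof.* **The graph.** The surface $\Gamma\backslash\mathbb H^2$ deformation retracts onto an embedded finite trivalent graph $X$. Its universal cover is a tree $T$. A non-backtracking path turns left or right at each vertex. Nontrivial conjugacy classes correspond to closed non-backtracking paths up to rotation. The peripheral classes, which include the parabolic ones, are those that always turn the same way.

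By [F], the orbit map extends continuously to a map $\partial T\to\Lambda$. This map identifies two ends only if they are the ends of the axis of a parabolic element.

Define a directed graph $\mathcal G$ as follows. Its vertices are the pairs (oriented edge of $X$, turning direction). For each $n\ge1$ there is an arrow from $(e,\text{left})$ to $(e',\text{right})$, where $e'$ is reached from $e$ by $n$ left turns. There are also the arrows with left and right exchanged.

Walks in $\mathcal G$ are the non-backtracking paths in $X$, cut into maximal runs of equal turns. Closed walks up to rotation correspond to the non-peripheral classes. The graph $\mathcal G$ is strongly connected, because in a finite connected trivalent graph any oriented edge leads to any other without backtracking.

Choose lifts $\tilde e$ of the oriented edges, compatibly with reversal. If a walk $w$ goes from $e$ to $e'$, its lift starting at $\tilde e$ ends at $\gamma_w\tilde e'$ for a unique $\gamma_w\in\Gamma$. Then $\gamma_{ww'}=\gamma_w\gamma_{w'}$. Every $\gamma\ne1$ equals some $\gamma_w$: project the segment spanned by $\tilde e$ and $\gamma\tilde e$. For an infinite walk $x$, let $\omega(x)\in\Lambda$ be the image of the end of its lift.

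Fix a vertex $v_0$ of $\mathcal G$, and let $\mathcal A$ be the set of first-return loops at $v_0$. Paths in $T$ are unique, so the $\gamma_a$ generate a free semigroup. Cyclic words in $\mathcal A$ are exactly the closed walks through $v_0$ up to rotation. This proves (1), apart from the formula for periods.

**Norm estimates.** We claim that, whenever $wx$ is an infinite walk,
$$\|\varrho(\gamma_w)v\|\ge c\,\|\varrho(\gamma_w)\|\,\|v\|\qquad(v\in\xi(\omega(x))_\varrho).\tag{3.2}$$
Suppose instead that the ratio tends to $0$ along $w_nx_n$, for $\varrho=\wedge^i\rho_j$. Then $\gamma_{w_n}\to\infty$. Pass to a subsequence in which the junction is at a fixed edge $e$, and the lifts through $\tilde e$ converge to a line in $T$. This line turns both ways, since the direction changes at the junction. So its ends have distinct images $x^-=\lim\gamma_{w_n}^{-1}o$ and $x^+=\lim\omega(x_n)$.

By (A1) and (A2), the operators $\varrho(\gamma_{w_n})/\|\varrho(\gamma_{w_n})\|$ subconverge to a rank-one operator. It kills the Plücker line of an $i$-plane only if that plane is not transverse to $\xi_j^{d_j-i}(x^-)$. By assumption it kills the line of $\xi_j^i(x^+)$. This contradicts transversality and proves (3.2).

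By (3.2), $\log\|\varrho(\gamma_w)\|$ is additive under concatenation of walks, up to a bounded error. So $\kappa(w)=\sum u_\varrho\log\|\varrho(\gamma_w)\|$ satisfies
$$\kappa(ww')=\kappa(w)+\kappa(w')+O(1).\tag{3.3}$$
Taking powers gives $\ell(\gamma_w)=\kappa(w)+O(1)$ for closed walks. For words in $\mathcal A$, (3.2) gives $\tau_w=\kappa(w)+O(1)$. Taking powers gives the formula in (1), and (A2) gives (2).

By discreteness and (A2), $\log\|\varrho(\gamma_w)\|\to\infty$ uniformly as the word length $|w|$ tends to infinity. Almost additivity makes this growth at least linear. Hence $\mathsf d(\gamma_w)\ge c|w|-C$, which gives the second part of (2.1).

By (3.2) and (A2), there is $\vartheta<1$ such that the sine of the angle between $\xi(\omega(wx))_\varrho$ and $\xi(\omega(wy))_\varrho$ is at most
$$c^{-2}(\varsigma_2/\varsigma_1)(\varrho\gamma_w)\le C\vartheta^{|w|}.$$
The function $v\mapsto\log\|gv\|$ is $c^{-1}$-Lipschitz on the unit vectors with $\|gv\|\ge c\|g\|$. This gives the first part of (2.1).

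**Proof of (3).** Turning left permutes the oriented edges, and so does turning right. So the arrows fall into finitely many sequences with group elements $p^nf$, where $p$ is peripheral and $f$ is fixed.

By the Jordan normal form, along each sequence $\kappa=u\log n+O(1)$ if $p$ is parabolic, and $\kappa=un+O(1)$ if $p$ is hyperbolic, for some $u\in\mathbb R^r$. The corresponding series converge exactly when $\langle s,u\rangle>1$ and $\langle s,u\rangle>0$ respectively. So the sum of $e^{-\langle s,\kappa\rangle}$ over all arrows converges exactly on an open set $\mathcal D_0$.

Let $W_n(s)$ be the sum of $e^{-\langle s,\kappa(w)\rangle}$ over walks of $n$ arrows with no intermediate visit to $v_0$. Let $W=\sum_nW_n$. By (3.3), $W_{n+n'}\le e^{C|s|}W_nW_{n'}$. Thus $W(s)<\infty$ exactly when $s\in\mathcal D_0$ and $e^{C|s|}W_n(s)<1$ for some $n$. Each $W_n$ is finite and convex on $\mathcal D_0$, hence continuous there. So $\{W<\infty\}$ is open.

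The walks counted by $W$ include $\mathcal A$. Conversely, each becomes an element of $\mathcal A$ after adding fixed shortest walks from and to $v_0$. This operation is boundedly many-to-one and changes $\kappa$ by $O(1)$. So the convergence set in (3) is $\{W<\infty\}$.

Each omitted hyperbolic class is represented by a closed walk avoiding $v_0$ or, if it is peripheral, by a single arrow. In both cases $\ell=\kappa+O(1)$. So the series over these classes is at most $e^{C|s|}W(s)$.

**Proof of (4).** The images of the nonempty words in the finite group $\Gamma/\Gamma^\circ$ form a subsemigroup, hence a subgroup. This gives $U$.

Every walk therefore becomes a word with element in $\Gamma^\circ$ after adding a prefix and a suffix from a fixed finite set. So finitely many two-sided translates of the set in (4) cover $\rho(\Gamma)$. Its Zariski closure thus has dimension $\dim G$, which proves density. ∎

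## 4. The high-frequency bound

We use the following theorem. Since its measure is carried by the identity component, it lifts to the simply connected algebraic cover, so the isogeny type of $G$ plays no role.

**Theorem (Li [Li, Theorem 4.19]).** *Let $G$ be a connected split semisimple linear group. Let $\mu$ be a probability measure on $G$ whose support generates a Zariski dense subgroup, with $\int\|g\|^cd\mu<\infty$ for some $c>0$. For $\phi\in\mathfrak a^*_{\mathbb C}$ put*
$$\mathbf M_\phi F(\eta)=\int e^{\phi(\mathsf I(g,\eta))}F(g\eta)\,d\mu(g)\qquad(\eta\in G/B).$$
*For every sufficiently small $\alpha>0$ there are $C>0$ and $\lambda<1$ such that*
$$\|\mathbf M_\phi^nF\|_{C^\alpha}\le C\,|\operatorname{Im}\phi|^{2\alpha}\lambda^n\|F\|_{C^\alpha}$$
*for all $n$ and all $F\in C^\alpha(G/B)$, provided $|\operatorname{Re}\phi|$ is small enough and $|\operatorname{Im}\phi|$ is large enough.*

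**Proposition 7.** *For the coding of Proposition 6, let $z\in\mathcal D$ satisfy $P(z)=0$. There are $\epsilon_0,b_0,C>0$ such that $1-\mathcal L_s$ is invertible and*
$$\|(1-\mathcal L_s)^{-1}\|\le C|s|^4\qquad\text{whenever }|\operatorname{Re}s-z|\le\epsilon_0,\ \ |\operatorname{Im}s|\ge b_0 .$$

*Proof.* **Step 1: splitting off constants.** Let $h$ and $\bar\nu$ correspond to $z$. Put
$$p_w(x)=e^{-\langle z,\tau_w(x)\rangle}\frac{h(wx)}{h(x)},\qquad L_af(x)=p_a(x)f(ax).$$
Then $\sum_ap_a=1$, $L_ap_w=p_{wa}$ and $\sum_a\bar\nu(L_af)=\bar\nu(f)$. Also $\operatorname{Lip}(\log p_a)\le Q_0$ for a constant $Q_0$ independent of $a$.

Let $\mathcal C_Q=\{f>0:\operatorname{Lip}(\log f)\le Q\}$. Its elements satisfy $\sup f\le e^Q\inf f$. Choose $Q$ large, and define $\iota\in(0,1)$ by $Q_0+\vartheta Q=(1-\iota)Q$. Then $L_a\mathcal C_Q\subset\mathcal C_{(1-\iota)Q}$.

If $f\in\mathcal C_{(1-\iota)Q}$, then $f-\iota\inf f\in\mathcal C_Q$. Indeed, the derivative of $\log(u-\iota\inf f)$ with respect to $\log u$ is at most $1/(1-\iota)$ for $u\ge\inf f$.

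Define functions $\beta_w\in\mathcal C_Q$ and numbers $\mu(w)\ge0$ recursively. Start with $\beta_\emptyset=1$, and put
$$\mu(wa)=\begin{cases}\iota\,\inf L_a\beta_w&\text{if }\gamma_{wa}\in\Gamma^\circ,\\0&\text{otherwise,}\end{cases}\qquad\qquad\beta_{wa}=L_a\beta_w-\mu(wa).\tag{4.1}$$
Then
$$(1-\iota)L_a\beta_w\le\beta_{wa}\le L_a\beta_w,\qquad\beta_w\le p_w,\qquad\mu(w)\le C\inf\beta_w .$$
The support of $\mu$ is the set of all nonempty words with $\gamma_w\in\Gamma^\circ$.

**Step 2: $\mu$ is a probability measure with an exponential moment.** By (4.1), for every $w$ and $n$,
$$\bar\nu(\beta_w)=\sum_{|u|=n}\bar\nu(\beta_{wu})+\sum_{1\le|u|\le n}\mu(wu).\tag{4.2}$$
Given $w$, choose $u\in U$ as in Proposition 6(4). Then
$$\mu(wu)\ge\iota(1-\iota)^{|u|-1}\inf p_u\,\inf\beta_w\ge c\,\bar\nu(\beta_w).$$
Taking $n=\max_{u\in U}|u|$ in (4.2) shows that a fixed fraction of the mass is lost every $n$ steps. Hence there is $\lambda_0<1$ with
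$$\sum_{|w|=n}\sup\beta_w\le C\lambda_0^n\qquad\text{for all }n.$$
Now (4.2) with $w=\emptyset$ gives $\sum_w\mu(w)=1$.

Put $D(a_1\cdots a_n)=\sum_i(1+\mathsf d(\gamma_{a_i}))$. By Proposition 6(2) and the openness of $\mathcal D$, the sum $\sum_ae^{cD(a)}\sup p_a$ is finite for small $c$. Therefore
$$Y(c):=\sup_x\sum_ap_a(x)e^{cD(a)}\longrightarrow1\qquad(c\to0).$$
By Cauchy–Schwarz and $\beta_w\le p_w$,
$$\sum_{|w|=n}\beta_w(x)e^{cD(w)}\le\big(C\lambda_0^n\,Y(2c)^n\big)^{1/2}.$$
Since $\beta_w\in\mathcal C_Q$, it follows that for some $c_0>0$
$$\sum_w\|\beta_w\|e^{c_0D(w)}<\infty,\qquad K_0:=\sum_w\mu(w)e^{c_0D(w)}<\infty.\tag{4.3}$$
By (A2), (4.3) and Proposition 6(4), Li's theorem applies to the image of $\mu$ under $w\mapsto\rho(\gamma_w)$.

**Step 3: factorization.** Write $s=z+\zeta$, with $\operatorname{Re}\zeta$ small and $|\zeta|\ge1$. Put $\hat{\mathcal L}_\zeta f=h^{-1}\mathcal L_s(hf)$, and define
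$$\mathcal B_\zeta f(x)=\sum_{|w|\ge0}\beta_w(x)e^{-\langle\zeta,\tau_w(x)\rangle}f(wx),\qquad\mathcal M_\zeta f(x)=\sum_{|w|\ge1}\mu(w)e^{-\langle\zeta,\tau_w(x)\rangle}f(wx).$$
We have $|\tau_w|\le CD(w)$ and $\operatorname{Lip}\tau_w\le C$. So by (4.3), both operators have norm at most $C|\zeta|$ on $\mathcal F$.

Since $L_a\beta_w=\beta_{wa}+\mu(wa)$, we get $\hat{\mathcal L}_\zeta\mathcal B_\zeta=(\mathcal B_\zeta-1)+\mathcal M_\zeta$. That is,
$$(1-\hat{\mathcal L}_\zeta)\,\mathcal B_\zeta=1-\mathcal M_\zeta.\tag{4.4}$$

**Step 4: decay of $\mathcal M_\zeta^n$.** Let $\hat\xi=\xi\circ\omega$, and let $\mathbf M$ be Li's operator for $\phi=-\langle\zeta,\pi(\cdot)\rangle$. Since $\pi$ is surjective, $|\operatorname{Im}\phi|\asymp|\operatorname{Im}\zeta|$. By (3.1),
$$\mathcal M_\zeta(F\circ\hat\xi)=(\mathbf MF)\circ\hat\xi .$$

A function $f\in\mathcal F$ need not come from a Hölder function on $\mathscr P$, so we approximate. Let $\mu_j$ be the law of the concatenation of $j$ independent $\mu$-words. Fix $x_0\in\Sigma$ and put
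$$F_j(\eta)=\sum_w\mu_j(w)\,e^{-\langle\zeta,\pi\mathsf I(\rho\gamma_w,\eta)\rangle}f(wx_0).$$
By (3.1) and (A2), there is $C_0$ such that $\pi\mathsf I(\rho\gamma_w,\cdot)$ is bounded by $C_0D(w)$ and has Lipschitz constant at most $Ce^{C_0D(w)}$.

Fix $\alpha\le1/3$ as in Li's theorem with $C_0\alpha\le c_0/2$, and assume $C_0|\operatorname{Re}\zeta|\le c_0/2$. The inequality $\min(2,u)\le2u^\alpha$ gives
$$\|F_j\|_{C^\alpha}\le C|\zeta|^\alpha K_0^j\|f\|.$$

Put $\Theta=\sum_w\mu(w)e^{C_0|\operatorname{Re}\zeta|D(w)}$, which tends to $1$ as $\operatorname{Re}\zeta\to0$. Words in the support of $\mu_j$ have length at least $j$. Hence
$$\|\mathcal M_\zeta^jf-F_j\circ\hat\xi\|_\infty\le\Theta^j\vartheta^j\|f\|.$$
Apply $\mathcal M_\zeta^{n-j}$ and Li's theorem. For $|\operatorname{Im}\zeta|$ large, this gives
$$\|\mathcal M_\zeta^nf\|_\infty\le C\big(|\zeta|K_0^j\lambda^{n-j}+\Theta^n\vartheta^j\big)\|f\|.$$
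Choose $c_1\in(0,1)$ with $K_0^{c_1}\lambda^{1-c_1}<1$, and take $j=\lfloor c_1n\rfloor$. Restrict $\operatorname{Re}\zeta$ so that $\Theta\le\vartheta^{-c_1/2}$. Then, for a fixed $\lambda_*<1$,
$$\|\mathcal M_\zeta^nf\|_\infty\le C|\zeta|\lambda_*^n\|f\|.$$

Directly from the definition of $\mathcal M_\zeta$,
$$\operatorname{Lip}(\mathcal M_\zeta^nf)\le\Theta^n\big(C|\zeta|\,\|f\|_\infty+\vartheta^n\operatorname{Lip}f\big).$$
Applying this to $f$ and then to $\mathcal M_\zeta^nf$, we obtain
$$\|\mathcal M_\zeta^{2n}\|\le C|\zeta|^2\big((\Theta\lambda_*)^n+(\Theta^2\vartheta)^n\big).$$
Restrict $\operatorname{Re}\zeta$ further, so that both ratios are uniformly below $1$. Then $(1-\mathcal M_\zeta)^{-1}=(1+\mathcal M_\zeta)\sum_n\mathcal M_\zeta^{2n}$ has norm at most $C|\zeta|^3$.

By (4.4), the operator $1-\hat{\mathcal L}_\zeta$ has the right inverse $\mathcal B_\zeta(1-\mathcal M_\zeta)^{-1}$, of norm at most $C|\zeta|^4$. It is Fredholm of index zero, so it is invertible. ∎

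## 5. Proof of Theorem 1

We use the coding of Proposition 6.

### Part (a)

Fix $s'$. By Proposition 6(2) and the convergence of $\sum_\gamma e^{-2\mathsf d(\gamma)}$, we have $P(s_1,s')<0$ for large $s_1$. For very negative $s_1$, the sum over letters diverges. So $\{s_1:(s_1,s')\in\mathcal D\}$ is a half-line, and by Proposition 6(3) the sum over letters diverges at its endpoint.

On a full shift, $P(s)\ge\log\sum_a\inf e^{-\langle s,\tau_a\rangle}$. By Fatou's lemma, $P\to+\infty$ at that endpoint. Hence $P(\cdot,s')$ has a unique zero.

For $s\in\mathcal D$, cyclic words of length $n$ contribute between $ce^{nP(s)}/n$ and $Ce^{nP(s)}$ to the series in (1.1). The omitted classes contribute a finite amount. So the zero of $P(\cdot,s')$ is the number $q(s')$ of (1.1), and $q$ is finite and analytic. Also $q(0)>0$, because $0\notin\mathcal D$.

Condition (I) holds. Otherwise $\mathcal L_{z+inb}(hu^n)=hu^n$ for every $n$, contradicting Proposition 7. By Lemma 4, $\nabla^2q$ is positive definite. So $-\nabla q$ is a diffeomorphism onto an open set. It remains to identify this set.

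The series (1.1) includes all powers of each hyperbolic $\gamma$. Therefore $q(s')\ge-\langle s',\tilde m\rangle$ for all $\tilde m\in J$. For $m\in\operatorname{int}J$ this gives
$$q(s')+\langle s',m\rangle\ge c|s'|.$$
The left side thus attains its minimum, at a point where $\nabla q=-m$. The minimum is $H(m)$, and it is positive since $q(0)>0$.

Conversely, suppose $m=-\nabla q(s')\notin J$. Choose $v$ with $\langle v,\tilde m-m\rangle\ge1$ for all $\tilde m\in J$. Then (1.1) gives $q(s'+v)\le q(s')-\langle v,m\rangle-1$, which contradicts convexity. So the image is $\operatorname{int}J$.

### Part (b)

The points $z$ corresponding to $m\in M$ form a compact set $\mathcal Z\subset\mathcal D$. Choose $\delta$ so that (2.3) holds throughout $\mathcal Z$. Let $\chi$ be the indicator function of $\{|\theta|\le\delta\}$, so that $k_\chi=k_m$.

**A uniform strip.** We claim that there is $\epsilon_1>0$ with the following property. For every $z\in\mathcal Z$ and every $s'$ with $\operatorname{Re}s'=z'$, the function $E_\chi(\cdot,s')$ is holomorphic on $|\operatorname{Re}s_1-z_1|\le\epsilon_1$, and there
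$$|E_\chi(s)|\le C(1+|s|)^5 .$$

For large $|\operatorname{Im}s|$, this follows from Proposition 7, Lemma 3 and the compactness of $\mathcal Z$. For bounded $|\operatorname{Im}s|$, use Lemmas 3 and 4 and (2.3). They show that $Z-1/(s_1-q)$ is holomorphic near each point $z+ib$ with $|b'|\le\delta$. They also show that $Z$ is holomorphic near each such point with $|b'|\ge\delta$. Compactness gives a uniform $\epsilon_1$.

**Smooth windows.** Let $\varphi$ be smooth and supported in $[-L-1,L+1]^r$. Put $\Phi(y)=\varphi(y-t\mathbf m)/y_1$ and $n=r+6$. For large $t$ and bounded $\operatorname{Re}s$, integration by parts gives
$$|\hat\Phi(s)|\le C\|\varphi\|_{C^n}(1+|s|)^{-n}e^{t\langle\operatorname{Re}s,\mathbf m\rangle}.$$
Apply (2.6) with $\epsilon=\epsilon_1$. For each fixed $s'$, move the $s_1$-contour to $\operatorname{Re}s_1=z_1-\epsilon_1$. We obtain
$$\int\varphi(y-t\mathbf m)\,d\mathsf N(y)=\int\varphi(y-t\mathbf m)\frac{k_m(y)}{y_1}\,dy+O\big(\|\varphi\|_{C^n}e^{(H(m)-\epsilon_1)t}\big).\tag{5.1}$$

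**Sharp windows.** For $0<\eta<1$, the $\eta$-neighbourhood of the boundary of a convex set $R\subset[-L,L]^r$ has volume $O(\eta)$, uniformly in $R$. Mollification therefore gives smooth functions $\varphi_-\le1_R\le\varphi_+$ with
$$\|\varphi_\pm\|_{C^n}\le C\eta^{-n},\qquad\int(\varphi_+-\varphi_-)\le C\eta .$$
Take $\eta=e^{-\epsilon_1t/(n+1)}$. Then (5.1) and (2.4) give
$$\mathsf N(t\mathbf m+R)=\int_{t\mathbf m+R}\frac{k_m(y)}{y_1}\,dy+O\big(e^{(H(m)-\epsilon_1/(n+1))t}\big).$$

**From $\mathsf N$ to $N$.** By Proposition 6(1),
$$\mathsf N=\sum_{[\gamma]}\sum_{j\ge1}j^{-1}\delta_{j\ell(\gamma)},$$
where $[\gamma]$ runs over the primitive classes of the form $[\gamma_w]$. We must bound the omitted classes and the terms with $j\ge2$.

Choose $\epsilon_2>0$ with $\mathcal Z-\epsilon_2e_1\subset\mathcal D$ and $\epsilon_2\le\frac12\min_MH$. By Proposition 6(3), the series over omitted classes is finite and convex on $\mathcal D$, hence bounded on $\mathcal Z-\epsilon_2e_1$. So at most $O(e^{(H(m)-\epsilon_2)t})$ omitted classes lie in the window.

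If $j\ge2$ and $j\ell(\gamma)\in t\mathbf m+R$, then $j=O(t)$ and
$$\langle z+\epsilon_2e_1,\ell(\gamma)\rangle\le\tfrac12(H(m)+\epsilon_2)t+O(1).$$
The series (1.1) is bounded on $\mathcal Z+\epsilon_2e_1$. So these terms contribute $O(te^{3H(m)t/4})$. This proves (b).

### Part (c)

Insert (2.5) into (b). If $\operatorname{vol}R\ge e^{-\varepsilon t/2}$, the error in (b) divided by the leading term is $O(t^{(r+1)/2}e^{-\varepsilon t/2})$. This is $O(t^{-n})$ for every $n$. ∎
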